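\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\scp}[2]{#1\times_{#2}\bbZ^{+}}
\newcommand{\cp}[2]{#1\times_{#2}\bbZ}

\begin{document}

\title[Semicrossed products and Schur's lemma]{Semicrossed Products of
Simple C*-algebras and Schur's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Katsoulis proved that the semicrossed product of a separable
simple C*-algebra by an automorphism determines that automorphism up to
outer conjugacy. We deduce this from Schur's lemma and the fact that the
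Fourier series with no linear term form a proper subalgebra. Neither a unit
nor separability is needed, and a short supplement removes simplicity.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Davidson and Katsoulis
\cite[Theorem 3.6]{DK}: for automorphisms $\alpha$ of $\A$ and $\beta$ of
$\B$, with $\A$ separable and simple, an isometric isomorphism $\phi$ of
$\scp\A\alpha$ onto $\scp\B\beta$ exists precisely when the two systems are
outer conjugate. Here is the argument for necessity when $\A$ has a unit.
Use $\phi$ to identify the diagonals $\A$ and $\B$, and expand
\[
 \phi(U_\alpha)\sim T_0+U_\beta T+U_\beta^2T_2+\cdots .
\]
Covariance gives $T\alpha(a)=\beta(a)T$. The series with no linear term form
a proper closed subalgebra, and $\phi$ is onto, so $T\neq0$. By Schur's
lemma, $T$ is a multiple of a unitary, and we are done. Without a unit, $T$
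is a multiplier and the argument is the same.

The classification of semicrossed products began with Arveson \cite{Arv},
Arveson and Josephson \cite{ArvJ} and Peters \cite{Pet}, and the commutative
case was completed in \cite{DKconj}. Muhly and Solel
\cite[Theorem 4.1]{MS} dealt with automorphisms of separable C*-algebras
having full Connes spectrum. The proof in \cite{DK} finds an intertwining
unitary in each irreducible representation, and then needs a deep theorem of
Kishimoto \cite{Kis} to obtain one in the multiplier algebra. For
\emph{unital} C*-algebras, Davidson and Kakariadis \cite{DKak} did away with
Kishimoto's theorem and treated all injective or surjective endomorphisms.
That work was extended to several variables in \cite{KK} and to all unital
endomorphisms in \cite{KR}.

The simplest earlier argument known to us, and the closest to ours, is that
of \cite{DKak}. The use of the coefficient $T$, its intertwining relation,
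and the resulting commutation properties of $T^*T$ and $TT^*$ come from
\cite[Lemma 3.1]{DKak}. From there, Davidson and Kakariadis approximate
$U_\beta$ by a polynomial in $\phi(U_\alpha)$ and expand its powers to find a
right inverse for $T$. They then produce a left inverse, and finally take a
polar decomposition \cite[Lemmas 3.2, 3.4 and Theorem 4.1]{DKak}. We replace
these three steps by the observation that $T\ne0$ and Schur's lemma. As no
inverse has to be constructed, no unit is needed, and we obtain the theorem
of \cite{DK} in full. The nonvanishing of $T$ is modelled on that of the
off-diagonal corner in \cite[Lemma 3.3]{DK}.

The proof is complete at the end of Section~\ref{S:main}. In
Section~\ref{S:general} the same idea yields the classification for
automorphisms of arbitrary C*-algebras. The isomorphism problem for
non-unital C*-algebras was raised by Kakariadis, Katsoulis and Li
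\cite{KKL}, and this answers it for automorphisms and isometric isomorphisms.

\section{Preliminaries}

A \emph{C*-dynamical system} $(\A,\alpha)$ will be a nonzero C*-algebra,
possibly without a unit, together with a $*$-automorphism. We regard the
multiplier algebra $M(\A)$ as the algebra of double centralizers \cite{Bus}.
Thus two maps $L,R:\A\to\A$ satisfying $aL(c)=R(a)c$ for all $a,c\in\A$
determine a multiplier $T$ with $Tc=L(c)$ and $aT=R(a)$.

The crossed product $\cp\A\alpha$ is the closed span of the elements
$U_\alpha^na$, for $n\in\bbZ$ and $a\in\A$, where $U_\alpha$ is the universal
unitary multiplier satisfying $aU_\alpha=U_\alpha\alpha(a)$. An approximate
unit for $\A$ is also one for $\cp\A\alpha$, so
$M(\A)\subseteq M(\cp\A\alpha)$.

\begin{defn}
The \emph{semicrossed product} $\scp\A\alpha$ is the closed subalgebra of
$\cp\A\alpha$ generated by $\A$ and $U_\alpha\A$. Equivalently, it is the
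closed span of the elements $U_\alpha^na$ with $n\ge0$.
\end{defn}

It is standard that this is Peters' universal algebra \cite{Pet} for the
pairs $(\pi,V)$, where $\pi$ represents $\A$ on a Hilbert space $H$ and $V$ is
an isometry with $\pi(a)V=V\pi(\alpha(a))$. Indeed, every such pair is the
restriction of a unitary one: take the minimal unitary extension $\tilde V$
of $V$, and let $a$ act on $\tilde V^{-n}H$ as
$\tilde V^{-n}\pi(\alpha^{-n}(a))\tilde V^{n}$.

The Fourier coefficients $E_n:\cp\A\alpha\to\A$ are the linear contractions
given by $E_n(\sum_kU_\alpha^ka_k)=a_n$. By Fej\'er's theorem, every element
is determined by its coefficients. On $\scp\A\alpha$ the negative
coefficients vanish. Since $E_n(x^*)=\alpha^n(E_{-n}(x))^*$, it follows that
\emph{every selfadjoint element of $\scp\A\alpha$ belongs to $\A$}. We also
have the product rule
\begin{equation}\label{product}
 E_1(xy)=\alpha(E_0(x))\,E_1(y)+E_1(x)\,E_0(y)
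 \quad\text{for } x,y\in\scp\A\alpha ,
\end{equation}
which is clear for polynomials and extends by continuity.

\begin{defn}
We call $(\A,\alpha)$ and $(\B,\beta)$ \emph{outer conjugate} when
$\alpha=\ad_W\circ\,\gamma^{-1}\circ\beta\circ\gamma$ for some
$*$-isomorphism $\gamma:\A\to\B$ and some unitary $W\in M(\A)$. Here
$\ad_W(a)=WaW^*$.
\end{defn}

One half of the theorem is well known. We give the usual argument, as in
\cite[Section 2]{DKak}.

\begin{prop}\label{easy}
Outer conjugate systems have isometrically isomorphic semicrossed products.
\end{prop}

\begin{proof}
Identify $\B$ with $\A$ through $\gamma$, so that $\alpha=\ad_W\circ\,\beta$.
Then
\[
 a(U_\beta W^*)=(U_\beta W^*)\alpha(a)
 \quad\text{and}\quad
 a(U_\alpha W)=(U_\alpha W)\beta(a)
 \quad\text{for } a\in\A .
\]
By universality there are $*$-homomorphisms between $\cp\A\alpha$ and
$\cp\A\beta$, one in each direction, which fix $\A$ and satisfy
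$U_\alpha a\mapsto U_\beta W^*a$ and $U_\beta a\mapsto U_\alpha Wa$
respectively. On generators we see that they are mutually inverse, hence
isometric, and that they carry the semicrossed products into each other.
\end{proof}

\section{The main result}\label{S:main}

The first step is the familiar fact that isometric isomorphisms preserve the
diagonal (compare \cite[Proposition 3.1]{DK}). We include a proof that needs
no unit.

\begin{prop}\label{diag}
An isometric isomorphism $\phi:\scp\A\alpha\to\scp\B\beta$ restricts to a
$*$-isomorphism of $\A$ onto $\B$.
\end{prop}

\begin{proof}
Let $h=h^*\in\A$ and $k=\phi(h)$. For real $t$ and $b\in\B$, the exponential
series gives $e^{itk}b=\phi(e^{ith}\phi^{-1}(b))$, so $\|e^{itk}b\|=\|b\|$.
Letting $b$ run through an approximate unit, we get $\|e^{itk}\|\le1$ in
$M(\cp\B\beta)$. This holds for $-t$ as well, so $e^{itk}$ is unitary.
Differentiating at $t=0$ gives $k=k^*$, and therefore $k\in\B$. The same
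applies to $\phi^{-1}$.
\end{proof}

After identifying $\B$ with $\A$ through $\gamma=\phi|_\A$, which replaces
$\beta$ by $\gamma^{-1}\circ\beta\circ\gamma$, we may assume that $\phi$ fixes
$\A$ pointwise.

\begin{lem}\label{key}
Let $\phi:\scp\A\alpha\to\scp\A\beta$ be a continuous surjective homomorphism
which fixes $\A$ pointwise. Then $Ta=E_1(\phi(U_\alpha a))$ defines a nonzero
multiplier $T\in M(\A)$, and
\begin{equation}\label{intertwine}
 T\alpha(a)=\beta(a)T\quad\text{for all } a\in\A .
\end{equation}
\end{lem}

\begin{proof}
Put $L(a)=E_1(\phi(U_\alpha a))$. Apply $E_1\circ\phi$ to the identity
$a\,(U_\alpha c)=(U_\alpha\alpha(a))\,c$. By the product rule
\eqref{product} in $\scp\A\beta$,
\[
 \beta(a)L(c)=L(\alpha(a))\,c\quad\text{for all } a,c\in\A .
\]
This says that $L$ and $R=L\circ\alpha\circ\beta^{-1}$ form a double
centralizer $T$. Moreover $\beta(a)T=R(\beta(a))=L(\alpha(a))=T\alpha(a)$.

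The product rule also shows that
\[
 \{x\in\scp\A\beta : E_1(x)=0\}
\]
is a closed subalgebra. It contains $\phi(\A)=\A$. If $T$ were zero, it would
contain $\phi(U_\alpha\A)$ too, and hence the whole range of $\phi$. This is
impossible, since $\phi$ is onto and $E_1(U_\beta a)=a$.
\end{proof}

The theorem of Davidson and Katsoulis now follows, without the hypothesis of
separability.

\begin{thm}\label{Main}
Suppose that $(\A,\alpha)$ and $(\B,\beta)$ are C*-dynamical systems with
$\A$ simple. There is an isometric isomorphism of $\scp\A\alpha$ onto
$\scp\B\beta$ if and only if the two systems are outer conjugate.
\end{thm}

\begin{proof}
Proposition~\ref{easy} gives sufficiency. For necessity,
Proposition~\ref{diag} lets us assume that $\B=\A$ and that the isomorphism
fixes $\A$. Let $T\ne0$ be the multiplier of Lemma~\ref{key}. Taking adjoints
in \eqref{intertwine} gives $\alpha(a)T^*=T^*\beta(a)$, and so
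\begin{equation}\label{commute}
 T^*T\alpha(a)=\alpha(a)T^*T
 \quad\text{and}\quad
 TT^*\beta(a)=\beta(a)TT^* .
\end{equation}
Thus $T^*T$ and $TT^*$ commute with $\A$. Since $\A$ is simple, an
irreducible representation is faithful on $\A$, and hence on $M(\A)$. By
Schur's lemma $T^*T$ and $TT^*$ are scalars, both equal to $\|T\|^2$.
Therefore $W=T^*/\|T\|$ is unitary, and \eqref{intertwine} reads
$\alpha=\ad_W\circ\,\beta$.
\end{proof}

\begin{rem}
The $2\times2$ representations used in \cite{DK} have $\sigma\circ E_1$ in
the corner, where $\sigma$ is irreducible. The intertwiners obtained from
them, one for each $\sigma$, are all images of a single multiplier, namely
the one that Lemma~\ref{key} attaches to $\phi^{-1}$. This explains why
Kishimoto's theorem can be avoided.
\end{rem}

\section{Beyond simple C*-algebras}\label{S:general}

If the zero ideal in the proof of Lemma~\ref{key} is replaced by the ideal
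generated by $T$, we find that $T$ has dense range. This can take the place
of invertibility in the polar decomposition argument of
\cite[Lemma 3.4]{DKak}. The resulting theorem contains the Muhly--Solel
classification of semicrossed products with full Connes spectrum, as well as
the unital result \cite[Corollary 4.2]{DKak}.

\begin{thm}\label{general}
Theorem~\ref{Main} holds for an arbitrary C*-algebra $\A$.
\end{thm}

\begin{proof}
Only necessity remains. As before, assume that $\B=\A$ and that the
isomorphism $\phi$ fixes $\A$, and take $T$ from Lemma~\ref{key}. By
\eqref{intertwine} we have $T\A=\A T$, so $\J=\overline{T\A}$ is a two-sided
ideal. By the product rule,
\[
 \{x\in\scp\A\beta : E_1(x)\in\J\}
\]
is a closed subalgebra. It contains $\phi(\A)$ and $\phi(U_\alpha\A)$, so it
is all of $\scp\A\beta$. Hence $\J=\A$.

Thus $T\A$ and $T^*\A=(\A T)^*$ are dense in $\A$. So is $T^*T\A$, and
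therefore so is the larger space $|T|\A$. The map $|T|a\mapsto Ta$ preserves
the inner product $\langle a,c\rangle=a^*c$ and has dense domain and range.
It therefore extends to a unitary operator on the Hilbert module $\A$, that
is, to a unitary $V\in M(\A)$ with $T=V|T|$ (see
\cite[Chapters 2 and 3]{Lan}). The relations \eqref{commute} did not use
simplicity, so $|T|$ commutes with $\A$. For $a,c\in\A$,
\[
 V\alpha(a)\,|T|c=T\alpha(a)c=\beta(a)Tc=\beta(a)V\,|T|c .
\]
By density $V\alpha(a)=\beta(a)V$, and so $\alpha=\ad_{V^*}\circ\,\beta$.
\end{proof}

\end{document}
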